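\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[Splitting for Sums of Products of Linear Forms]
{A Short Proof of the Splitting Conjectures for Sums of Products of Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten and S\"u\ss{} made two conjectures on the splitting of linear subspaces of the hypersurface defined by a generic sum of $r$ products of $d$ linear forms. Their main theorem confirms these when $r\leq 6$ or $d=4$, and establishes an auxiliary property $C^d_m$ when $m\leq 2$ or $d\leq 4$. We give a short proof of this theorem which needs none of these restrictions. The proof is elementary and valid in every characteristic.
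\end{abstract}
\maketitle

\section{Introduction}
The $k$-planes lying on a projective variety $X\subset\PP^n$ are the points of its Fano scheme $\bF_k(X)$. This note concerns the Fano schemes of the hypersurfaces
\[
X_{r,d}=V\left(\sum_{i=1}^r\prod_{j=1}^d x_{ij}\right)\subset\PP^{rd-1},
\qquad r\geq 2,\quad d\geq 3.
\]
Ilten and Teitler \cite[\S 3]{IT} examined $\bF_5(X_{4,3})$ by computer in order to find the product rank of the $3\times 3$ determinant. Ilten and S\"u\ss{} \cite{IS} then studied general $r$ and $d$, with further applications to product rank. They introduced the following two notions.

\begin{defn}[Splitting]
A $k$-plane $L\subset X_{r,d}$ is \emph{$m$-split} if the sum of some non-empty set of at most $m$ of the products $x_{i1}\cdots x_{id}$ vanishes identically on $L$. The scheme $\bF_k(X_{r,d})$ is $m$-split if all of its $k$-planes are.
\end{defn}
\noindent Thus $L$ is one-split precisely when it lies in a coordinate hyperplane.

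\begin{defn}[Property $C^d_m$]
Let $\bx_0,\ldots,\bx_m$ be pairwise coprime squarefree monomials with $\deg\bx_i+\deg\bx_j\geq d+2$ for $i\neq j$. Property $C^d_m$ asserts that, for all such monomials, a homogeneous degree $d$ identity
\[
\bl_1+\ldots+\bl_m=\sum_{i=0}^m f_i\bx_i,
\]
in which the $\bl_i$ and $f_i$ are (possibly zero) products of linear forms, forces one of the $f_i$ to be zero.
\end{defn}

We prove two theorems. To state the first, put
\[
N(r,d)=r+\left\lfloor\frac r2\right\rfloor(d-2)=
\begin{cases}
\frac r2\cdot d & r\ \textrm{even},\\[2pt]
\frac{r-1}2\cdot d+1 & r\ \textrm{odd}.
\end{cases}
\]

\begin{thm}\label{thm:split}
Let $r\geq 2$, $d\geq 3$ and $k\geq 0$.
\begin{enumerate}
\item $\bF_k(X_{r,d})$ is one-split if and only if $k\geq N(r,d)$.
\item If $r$ is even and $k\geq N(r,d)-1$, then $\bF_k(X_{r,d})$ is two-split.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:C}
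Property $C^d_m$ holds for all $d\geq 2$ and $m\geq 0$, even when the $f_i$ are allowed to be arbitrary forms.
\end{thm}

The two parts of Theorem \ref{thm:split} are Conjectures 1.2 and 1.3 of \cite{IS}. The main theorem of that paper \cite[Theorem 1.8]{IS} gives them for $r\leq 6$ or $d=4$, and gives $C^d_m$ for $m\leq 2$ or $d\leq 4$. Our two theorems contain this result, as well as the conditional result \cite[Theorem 1.7]{IS}.

The only earlier proof known to us is the original one. It treats $C^d_1$, $C^d_2$ and the case $d\leq 4$ by three different inductions. A further induction derives splitting from $C^d_m$ under numerical conditions on $(r,d)$, and three remaining pairs $(r,d)$ are handled separately. In our approach, splitting does not depend on $C^d_m$ at all. It comes from a single dimension count, which we illustrate in the case considered by Ilten and Teitler.

\begin{ex}[$5$-planes in $X_{4,3}$]
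Let $L\subset X_{4,3}$ be a $5$-plane which is not one-split. Restrict the four products to $L$ and read them in order, keeping track of the span of the linear factors seen so far. Say that $a$ of the products raise its dimension by at least two, $b$ raise it by one, and $c$ do not raise it. Clearly $6\leq 3a+b$. Our key observation, Lemma \ref{lemma:span}, is that also $6\leq 3c+b$. Since $a+b+c=4$, we obtain $a=c=2$. So two of the products have six independent factors, and by the same lemma so do the other two. The count for $r=3$ then shows that these two bases agree up to order and scaling, whence the products cancel in pairs.
\end{ex}

Several ingredients come from \cite{IS}: the dimension jumps $\lambda_i$ of \S\ref{sec:fano}, the planes of Example \ref{ex:sharp}, and the device of setting a linear factor to zero and comparing monomials. The new steps are Lemmas \ref{lemma:factor} and \ref{lemma:span}. Substitutions and derivatives are also standard tools for depth three circuits, see \cite{NW,SW}. In that setting Dvir and Shpilka \cite{DS} and Saxena and Seshadhri \cite{SS} bound the dimension of the span of the factors in a vanishing sum of products with no common factor and no vanishing proper subsum. The bound $O(r^2\log d)$ of \cite{SS} is smaller than $N(r,d)$ when $d$ is large compared with $r$, but does not yield the exact threshold for all $(r,d)$. We do not use any of these results.

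We prove Theorem \ref{thm:C} in \S\ref{sec:sums} and Theorem \ref{thm:split} in \S\ref{sec:fano}; the two sections are independent. As in \cite{IS}, the ground field $\KK$ is algebraically closed, of any characteristic.

\section{Sums of Multiples of Coprime Monomials}\label{sec:sums}
\subsection{Preliminaries}
We will argue by induction on $m$, setting a factor of one of the $\bl_i$ to zero as in \cite[Lemma 2.13]{IS}. This damages at most one of the monomials $\bx_i$. We collect the damaged summands in a remainder term, which takes the place of the extra summands in \cite[Definition 2.1]{IS}.

\begin{defn}[$m$-special forms]
Let $\bx_0,\ldots,\bx_m$ be pairwise coprime squarefree monomials whose degrees $a_i$ satisfy $a_i+a_j\geq d+2$ for $i\neq j$. Call a variable \emph{marked} if it divides one of the $\bx_i$. A degree $d$ form
\begin{equation}\label{eqn:special}
F=\sum_{i=0}^m f_i\bx_i+g
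\end{equation}
is \emph{$m$-special} if each $f_i$ is a non-zero form of degree $d-a_i$, and every monomial of $g$ has degree less than $\min_i a_i$ in the marked variables.
\end{defn}

The factor that we set to zero must not divide any $f_i$. The following lemma will supply one.

\begin{lemma}\label{lemma:factor}
Let $F$ as in \eqref{eqn:special} be $m$-special with $m\geq 1$, and let $U$ be the span of the linear forms which divide some $f_i$. Then $F$ does not lie in the subalgebra $\KK[U]$.
\end{lemma}
\begin{proof}
Any two of the $a_i$ sum to more than $d$, so their average exceeds $d/2$. Hence
\[
\dim U\leq\sum_i(d-a_i)<\sum_i a_i,
\]
and the right hand side is the number of marked variables. There is therefore a vector $v\neq 0$ at which all unmarked variables and all elements of $U$ vanish. The directional derivative $\partial_v$ annihilates $\KK[U]$, so it suffices to show that $\partial_vF\neq 0$.

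Choose a variable $x$ with $x(v)\neq 0$. It is marked, so we may assume that it divides $\bx_0$. It does not divide $f_0$, because $x\notin U$. Thus
\[
\partial_v(f_0\bx_0)\equiv x(v)\cdot f_0\cdot\frac{\bx_0}{x}\not\equiv 0\pmod x,
\]
and $\partial_v(f_0\bx_0)\neq 0$.

Now measure degrees in the variables of $\bx_0$ alone. Every monomial of $\partial_v(f_0\bx_0)$ has degree at least $a_0-1$. For $i\neq 0$, the monomials of $f_i\bx_i$, and so those of its derivative, have degree at most $d-a_i\leq a_0-2$. The monomials of $\partial_vg$ also have degree at most $a_0-2$, since $\partial_v$ lowers the total degree in the marked variables. So nothing in $\partial_vF$ can cancel $\partial_v(f_0\bx_0)$.
\end{proof}

\subsection{Property $C^d_m$}
Theorem \ref{thm:C} is the case $g=0$ of the next statement.

\begin{prop}\label{prop:special}
An $m$-special form is not a sum of $m$ products of $d$ linear forms.
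\end{prop}
\begin{proof}
Let $F$ be as in \eqref{eqn:special}. If $m=0$, then no monomial of $g$ is divisible by $\bx_0$, so $F\neq 0$ as required.

Let $m\geq 1$, and suppose that $F=\bl_1+\ldots+\bl_m$. By Lemma \ref{lemma:factor}, some non-zero $\bl_h$ has a linear factor $l$ dividing none of the $f_i$. Choose a variable $x$ occurring in $l$, taking a marked one if possible. After renumbering, $x$ divides none of $\bx_0,\ldots,\bx_{m-1}$. Solve $l=0$ for $x$ and substitute, denoting the result by a bar:
\[
\bar F=\sum_{i=0}^{m-1}\bar f_i\bx_i+\left(\bar f_m\bar\bx_m+\bar g\right).
\]
We claim that $\bar F$ is $(m-1)$-special. The $\bar f_i$ are non-zero by the choice of $l$. By the choice of $x$, the substitution does not raise degrees in the marked variables, so $\bar g$ satisfies the required bound. Finally, at most one factor of $\bx_m$ has been changed. In the variables of $\bx_0,\ldots,\bx_{m-1}$, the form $\bar f_m\bar\bx_m$ therefore has degree at most $d-a_m+1$, which is less than $a_i$ for every $i<m$. This proves the claim.

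Since $\bar\bl_h=0$, the form $\bar F$ is a sum of $m-1$ products of $d$ linear forms. This is impossible by induction.
\end{proof}

\section{Splitting of Fano Schemes}\label{sec:fano}
\subsection{Preliminaries}
Fix $d\geq 3$.

\begin{defn}[Relations]
A \emph{relation of length $r$} on a vector space $W$ is a family of non-zero linear forms $y_{ij}$, $1\leq i\leq r$, $1\leq j\leq d$, which span $W^*$ and satisfy
\begin{equation}\label{eqn:relation}
\by_1+\ldots+\by_r=0,\qquad\textrm{where}\quad\by_i=y_{i1}\cdots y_{id}.
\end{equation}
\end{defn}
\noindent If a plane $\PP(W)\subset X_{r,d}$ is not one-split, then the coordinates $x_{ij}$ restrict to a relation on $W$. Conversely, the forms of a relation embed $\PP(W)$ in $X_{r,d}$ as a plane which is not one-split.

\begin{ex}[{Planes below the threshold, cf.~\cite[Example 3.1]{IS}}]\label{ex:sharp}
Let $r\geq 2$ and $m=\lfloor r/2\rfloor$. Divide $md$ variables into $m$ sets of size $d$, with products $\bz_1,\ldots,\bz_m$. For $r$ even, consider
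\[
(\bz_1-\bz_1)+\ldots+(\bz_m-\bz_m)=0.
\]
For $r$ odd, write $\bz_m=zp$ with $z$ a variable, introduce one more variable $u$, and replace the last pair by $zp+up-(z+u)p$. Either way we have a relation of length $r$ on a space of dimension $N(r,d)$. It restricts to a relation on any subspace containing a vector at which no factor vanishes. Hence $\bF_k(X_{r,d})$ is not one-split for $0\leq k<N(r,d)$.
\end{ex}

Consider now any relation of length $r$ on $W$. Let $U_i\subset W^*$ be the span of the factors of $\by_1,\ldots,\by_i$, with $U_0=0$, and put $\lambda_i=\dim U_i/U_{i-1}$. Number the factors of each $\by_i$ so that $y_{i1},\ldots,y_{i\lambda_i}$ give a basis of $U_i/U_{i-1}$. We sort the indices into three sets:
\[
A=\{i\mid\lambda_i\geq 2\},\qquad
B=\{i\mid\lambda_i=1\},\qquad
C=\{i\mid\lambda_i=0\}.
\]
By construction, $W^*$ is spanned by the $y_{i1}$ with $i\in B$ together with all the $y_{ij}$ with $i\in A$. Equation \eqref{eqn:relation} allows us to replace $A$ by $C$:

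\begin{lemma}\label{lemma:span}
The $y_{i1}$ with $i\in B$, together with all the $y_{ij}$ with $i\in C$, span $W^*$.
\end{lemma}
\begin{proof}
Suppose that these forms all vanish at some $v\neq 0$. Let $i$ be the largest index such that $y_{ij}(v)\neq 0$ for some $j$; then $i\notin C$. Choose $w_0\in W$ with $\by_i(w_0)\neq 0$, and rescale $v$ so that $y_{ij}(w_0+v)=0$. The function
\[
\Delta(w)=\by_i(w)-\by_i(w+v)
\]
then satisfies $\Delta(w_0)\neq 0$. For $h>i$, the product $\by_h$ is invariant under translation by $v$, so \eqref{eqn:relation} gives
\[
\Delta(w)=\sum_{h<i}\big(\by_h(w+v)-\by_h(w)\big).
\]
Thus $\Delta$ is constant on the affine space $E$ of all $w$ at which the forms in $U_{i-1}$ take the same values as at $w_0$.

The forms $y_{i1},\ldots,y_{i\lambda_i}$ are independent modulo $U_{i-1}$, so they take any prescribed values at some point of $E$. If $i\in A$, choose $w\in E$ with $y_{i1}(w)=0$ and $y_{i2}(w+v)=0$. If $i\in B$, choose $w\in E$ with $y_{i1}(w)=0$; then also $y_{i1}(w+v)=0$, because $y_{i1}(v)=0$. In both cases $\by_i(w)=\by_i(w+v)=0$. Hence $\Delta(w)=0\neq\Delta(w_0)$, a contradiction.
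\end{proof}

\subsection{Main results}
\begin{prop}\label{prop:bound}
If $W$ carries a relation of length $r$, then $\dim W\leq N(r,d)$.
\end{prop}
\begin{proof}
Let $q=\min(\#A,\#C)$, so that $\#B\leq r-2q$ and $q\leq\lfloor r/2\rfloor$. Counting the smaller of our two spanning families gives
\begin{equation}\label{eqn:count}
\dim W\leq qd+\#B\leq r+q(d-2)\leq N(r,d),
\end{equation}
as desired.
\end{proof}

For the case of equality we follow the pattern of \cite[Lemma 2.15]{IS}, using the bound just proved where that lemma assumes property $C^d_{m-1}$.

\begin{prop}\label{prop:pairs}
In a relation of length $r=2m$ on a space $W$ of dimension $md$, the products $\by_i$ cancel in pairs.
\end{prop}
\begin{proof}
Equality holds throughout \eqref{eqn:count}. As $d>2$, this forces $q=m$, so $\#A=\#C=m$ and $B=\emptyset$. The families $(y_{ij})_{i\in A}$ and $(y_{ij})_{i\in C}$ both span $W^*$ and have $md$ members, so both are bases. We take the first as our variables.

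Let $l$ be a linear factor of $\by_h$, where $h\in C$. It divides no other $\by_i$ with $i\in C$. If $l$ were not a scalar multiple of a variable, it would divide no $\by_i$ with $i\in A$ either. The $y_{ij}$ with $i\neq h$ would then restrict to a relation of length $r-1$ on $\ker l$. This contradicts Proposition \ref{prop:bound}, since
\[
\dim\ker l=md-1>(m-1)d+1=N(r-1,d).
\]
So the $\by_h$ with $h\in C$ are non-zero scalar multiples of pairwise coprime monomials. Comparing terms in $\sum_{i\in A}\by_i=-\sum_{h\in C}\by_h$ gives the pairing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $L\subset X_{r,d}$ be a $k$-plane which is not one-split. Proposition \ref{prop:bound} gives $k+1\leq N(r,d)$. Together with Example \ref{ex:sharp}, this proves the first part. If moreover $r$ is even and $k\geq N(r,d)-1$, then $k+1=rd/2$, and $L$ is two-split by Proposition \ref{prop:pairs}. One-split planes are two-split by definition, so the second part follows.
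\end{proof}

\end{document}
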